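\documentclass{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Claim}{Claim}

\begin{document}

\title{Degeneracy loci, singular surfaces and Heegaard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, in a compact orientable 3-manifold bounded by incompressible tori, the boundary of an essential surface $F$ has intersection number at most $-2\chi(F)$ with the degeneracy locus of an essential lamination.
This improves an inequality of Ichihara by a factor equal to the multiplicity of the locus.
The lamination need not be very full, and the surface need not be embedded or $\pi_1$-injective.
The bound is attained in every positive genus, and from genus three on it is the only relation between genus, multiplicity and distance.
We draw three consequences.
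(i) If a filling slope meets the degeneracy locus more than $2g$ times, where $g\ge1$, then the core of the filling is isotopic into every Heegaard surface of genus $g$.
(ii) If it meets the locus more than $4g-2$ times, then every map of a closed orientable surface of genus $g$ can be homotoped off the core.
(iii) For a prime alternating knot, the degeneracy slopes of arbitrary essential laminations are meridional.
\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing our terms.
Throughout, $M$ is a compact, connected, orientable 3-manifold whose boundary is a non-empty union of incompressible tori.
A \emph{slope} is an isotopy class of essential simple closed curves on one of these tori.
For two finite collections of closed curves on $\partial M$, we write $\Delta(\cdot,\cdot)$ for their minimal intersection number up to homotopy.
For two slopes, this is the usual \emph{distance}.

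Let $F$ be a compact connected surface with non-empty boundary, orientable or not.
If $F$ is properly embedded in $M$, we call it \emph{essential} when it has no compressing disk, has no $\partial$-compressing disk, and is not boundary-parallel.
We call a map $f\colon(F,\partial F)\to(M,\partial M)$ \emph{arc-essential} if every properly embedded arc of $F$ whose image is homotopic into $\partial M$, relative to its endpoints, cuts off a disk from $F$.
Immersed essential surfaces have this property, but it places no condition on closed curves or on non-simple arcs.
The curves $f|_{\partial F}$ are denoted simply by $\partial F$.

Let $\lambda$ be an essential lamination, in the sense of \cite{GabaiOertel}, in the interior of $M$.
A \emph{closed complementary region} is the path-metric completion of a component of $M-\lambda$.
A \emph{degeneracy annulus} is a properly embedded annulus in such a region which joins a curve on a leaf to an essential curve on $\partial M$.
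Two disjoint ones are \emph{parallel} if they are the two ends of a product $A\times[0,1]$ with $\partial A\times[0,1]$ in the boundary of the region.
If $\mathcal A$ is a finite non-empty family of disjoint, pairwise non-parallel degeneracy annuli, we call the multicurve $d=\mathcal A\cap\partial M$ a \emph{degeneracy locus} of $\lambda$; compare \cite{Brittenham,Gabai,Ichihara}.
One usually takes $\mathcal A$ maximal, but we do not need this.
When $\partial M$ is connected, $d$ consists of $n$ curves of one slope $\delta$.
We then write $d=n\delta$, and call $\delta$ the \emph{degeneracy slope} and $n$ the \emph{multiplicity}.

If a closed complementary region is a collar $T\times[0,1]$ of a boundary torus $T$, then every slope on $T$ is carried by a degeneracy annulus, and no bound is possible.
This trivial case is excluded whenever we speak of a degeneracy locus.

Four earlier results compare degeneracy slopes with boundary slopes.

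Gabai \cite[Theorem 8.8]{Gabai} showed that $n\,\Delta(\beta,\delta)\le 4g-2$ when $M$ is the exterior of a knot of genus $g$ in $S^3$ and $\beta$ is the longitude.
The proof of Wu's \cite[Theorem 2.5]{Wu} gives $\Delta(\beta,\delta)\le2$ when $M$ is hyperbolic and $\beta$ is the slope of an essential punctured torus.
Ichihara and Ozawa \cite{IchiharaOzawa} proved
\begin{equation}\label{eq:old}
\Delta(\beta,\delta)\le 2\,\frac{-\chi(F)}{|\partial F|}
\end{equation}
for an embedded essential surface $F$ of slope $\beta$ in the exterior of a knot in $S^3$, when $\lambda$ is a closed surface.

Most recently, Ichihara \cite[Theorem 1]{Ichihara} proved \eqref{eq:old} for embedded essential surfaces in irreducible $M$ with connected boundary, when $\lambda$ is \emph{very full}.
This means that each complementary region is a bundle over the circle with fiber an ideal polygon or a one-holed ideal polygon.
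His theorem overlaps the first three results without containing them, since it does not see $n$ and leaves out many laminations, closed surfaces among them.

Our main theorem contains all four.

\begin{Theorem}\label{Thm1}
Let $d$ be a degeneracy locus of an essential lamination in $M$.
Let $F$ be a surface other than a disk, which is either embedded in $M$ as an essential surface or mapped to $M$ by an arc-essential map.
Then
\[
\Delta(d,\partial F)\le -2\chi(F).
\]
In particular, if $\partial M$ is connected, $d=n\delta$, and all components of $\partial F$ have slope $\beta$, then
\[
n\,\Delta(\beta,\delta)\le 2\,\frac{-\chi(F)}{|\partial F|}.
\]
If moreover $F$ is orientable of genus $g$, then $n\,\Delta(\beta,\delta)\le4g-2$ for $g\ge1$, and $n\,\Delta(\beta,\delta)\le1$ for $g=0$.
\end{Theorem}

The bound is optimal, even in the setting of \cite{Ichihara}.

\begin{Theorem}[Sharpness]\label{Thm2}
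Let $g,n,k$ be positive integers with $nk\le4g-2$ and $(g,nk)\ne(1,1),(2,5)$.
Then some hyperbolic $M$ with connected boundary contains a very full essential lamination with maximal degeneracy locus $n\delta$, and an embedded orientable essential surface of genus $g$ with one boundary component, whose slope $\beta$ satisfies $\Delta(\beta,\delta)=k$.
\end{Theorem}

Thus equality occurs in Theorem~\ref{Thm1} for every $g\ge1$ and every factorization $4g-2=nk$.
For $g\ge3$, a triple $(g,n,k)$ of positive integers occurs if and only if $nk\le4g-2$.

The proofs in \cite{Wu,Ichihara} move $F$ until it meets a branched surface in an essential train track, and then count cusps.
We do not simplify $F\cap\lambda$.
We first cut the leaves along the degeneracy annuli, as is commonly done for closed surfaces \cite{Menasco,IchiharaOzawa}.
We then assign to each point of $d\cap\partial F$ an ideal triangle in a hyperbolic structure on $F$, and show that these triangles do not overlap.
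The final comparison of areas is in the spirit of the bounds on lengths of boundary slopes in \cite{Agol,HassRubinsteinWang,Lackenby}, but it uses no geometry on $M$.

We turn to the applications.
In the first two, $\partial M$ is connected, $M(\gamma)$ is the Dehn filling along a slope $\gamma$, and $K$ is the core of the attached solid torus.

\subsection{}

For hyperbolic $M$ and most slopes $\gamma$, the core $K$ is isotopic into every Heegaard surface of $M(\gamma)$ of a given genus $g$; see \cite{MoriahRubinstein,Rieck,RieckSedgwick}.
Futer and Purcell \cite{FuterPurcell} showed, using a theorem of Pitts and Rubinstein, that it suffices for $\gamma$ to have length greater than $2\pi(2g-1)$ on a cusp.
For $p/q$-surgery on a hyperbolic knot in $S^3$, the condition $|q|\ge18(g+1)$ suffices by \cite{Rieck}.
For $|q|\ge2$, and under further hypotheses, Baker, Gordon and Luecke \cite{BakerGordonLuecke} bounded the number of intersections of $K$ with a thick level surface by a linear function of $g$.

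Punctured Heegaard surfaces need not be essential.
Nevertheless, thin position supplies the one property of $F$ which our proof uses, and the inequality of Theorem~\ref{Thm1} then takes the following form.

\begin{Theorem}[Heegaard surfaces]\label{Thm3}
Let $d$ be a degeneracy locus of an essential lamination in $M$, and suppose that $m=\Delta(d,\gamma)\ge3$.
Let $H$ be a Heegaard surface of genus $g$ in $M(\gamma)$.
Then either $K$ is isotopic into $H$, or $K$ can be isotoped to meet every level of the sweepout given by $H$ in at most $(4g-4)/(m-2)$ points.
In particular, $K$ is isotopic into $H$ if $m\ge2g+1$.
\end{Theorem}

For example, if a knot has a degeneracy locus consisting of $n$ meridians, then $m=n|q|$ for $p/q$-surgery.
For each even $g\ge2$, Proposition~\ref{Prop} below shows that the last assertion can fail when $m=2g-1$.
The case $m=2g$ is not settled here.

\begin{Corollary}\label{Cor1}
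If $m=\Delta(d,\gamma)\ge3$, then the Heegaard genera satisfy
\[
g(M(\gamma))\ge\min\{g(M)-1,\ m/2\}.
\]
\end{Corollary}

\begin{proof}
If $g(M(\gamma))<m/2$, then $K$ is isotopic into a Heegaard surface of minimal genus.
After one stabilization, $K$ is a core of a handlebody, so we obtain a Heegaard surface of $M$; see \cite{Rieck}.
\end{proof}

\subsection{}

Since Theorem~\ref{Thm1} assumes no injectivity, it applies to arbitrary maps of closed surfaces.

\begin{Theorem}[Maps of closed surfaces]\label{Thm4}
Let $d$ be a degeneracy locus of an essential lamination in $M$, and suppose that $m=\Delta(d,\gamma)\ge3$.
Then every map from a closed orientable surface of genus $g\ge1$ to $M(\gamma)$ is homotopic to one for which the preimage of $K$ has at most $(4g-4)/(m-2)$ points.
In particular, the map is homotopic into $M$ if $m\ge4g-1$.
\end{Theorem}

For $g\ge2$, the threshold $4g-1$ is optimal.
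Indeed, take $nk=4g-2$ and $\gamma=\beta$ in Theorem~\ref{Thm2}; the capped-off surface has algebraic intersection number $\pm1$ with $K$.

\subsection{}

For prime alternating knots, degeneracy slopes of very full laminations are meridional by \cite[Theorem 2]{Ichihara}.
That paper also reviews the earlier cases of closed surfaces and of fibered knots.
With Theorem~\ref{Thm1}, Ichihara's checkerboard argument covers all essential laminations and also bounds the multiplicity.

\begin{Corollary}[Alternating knots]\label{Cor2}
In the exterior of a prime alternating knot with crossing number $c\ge3$, every degeneracy locus of an essential lamination consists of at most $c-2$ meridians.
\end{Corollary}

\begin{proof}
The checkerboard surfaces $F_1,F_2$ of a reduced alternating diagram are essential.
Their slopes are integers $r_1,r_2$ with $|r_1-r_2|=2c$, and $\chi(F_1)+\chi(F_2)=2-c$; see \cite[Section 3.1]{Ichihara}.
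For $d=n\delta$ with $\delta=p/q$, Theorem~\ref{Thm1} gives
\[
2cn|q|\le n\bigl(|p-qr_1|+|p-qr_2|\bigr)\le2c-4.
\]
Hence $q=0$, and then the middle term equals $2n$.
\end{proof}

\section{Intersections of degeneracy loci with boundaries of surfaces}

Fix $\lambda$, $\mathcal A$ and $d=\mathcal A\cap\partial M$.
We first put $\lambda$ in a convenient form.

Splitting along a leaf replaces it by the boundary of a thin interval bundle over it.
This keeps $\lambda$ essential and does not change the existing closed complementary regions.
Split along the finitely many leaves which meet $\mathcal A$, and let $\Sigma$ be the union of the leaves which meet $\mathcal A$ afterwards.
Each leaf of $\Sigma$ is two-sided, is isolated from both sides, and meets $\mathcal A$ from one side only.

After further splitting, $\lambda$ is fully carried by an essential branched surface \cite[Proposition 4.5]{GabaiOertel}.
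We take the leaves to be smooth, with continuously varying tangent planes \cite{Calegari}.
By \cite[Theorem 1]{GabaiOertel}, the leaves are $\pi_1$-injective, and no arc in an interval fiber of the branched surface neighborhood, with distinct endpoints on $\lambda$, is homotopic into a leaf relative to its endpoints.
We use the theory only through the following standard consequences, where $\widetilde\lambda$ is the preimage of $\lambda$ in the universal cover $\widetilde M$.
\begin{itemize}
\item[(L1)] The manifold $M$ and the closed complementary regions are irreducible, these regions are $\pi_1$-injective, and the leaves of $\widetilde\lambda$ are properly embedded planes.
\item[(L2)] Every point of $\lambda$ lies in a product chart, each lift of which meets each leaf of $\widetilde\lambda$ in at most one plaque.
\end{itemize}

The annuli of $\mathcal A$ lift to strips in $\widetilde M$.
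The next lemma is the only place where we use that they are not parallel.

\begin{Lemma}\label{Lem1}
The lifts of annuli of $\mathcal A$ which meet a given component $\widetilde T$ of $\partial\widetilde M$ end on pairwise distinct leaves of $\widetilde\lambda$.
\end{Lemma}

\begin{proof}
Let $T$ be the torus covered by $\widetilde T$, let $X$ be the closed complementary region containing $T$, and let $\widetilde X$ be the lift of $X$ containing $\widetilde T$.
By (L1), $\widetilde X$ is contractible.
Number the strips meeting $\widetilde T$ as $\widetilde A_j$, $j\in\mathbb Z$, in their order along $\widetilde T$.
Each separates $\widetilde X$.
So if a leaf $L$ meets two of them, it meets two consecutive ones, say $\widetilde A_0$ and $\widetilde A_1$.

The part $\widetilde V$ of $\widetilde X$ between these two strips is contractible, by the theorems of van Kampen and Mayer--Vietoris.
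The degeneracy slope $\delta\in\pi_1T$ preserves both strips, hence also $L$ and $\widetilde V$.
Put $\widehat V=\widetilde V/\langle\delta\rangle$.
One component of $\partial\widehat V$ is a torus made of four annuli: the images of the two strips, an annulus $T'\subset\widetilde T/\langle\delta\rangle$, and an annulus in $L/\langle\delta\rangle$.
Since $\widehat V$ is homotopy equivalent to a circle, this torus is null-homologous.
Therefore $\widehat V$ is compact, and this torus is its entire boundary.

Every lift of an annulus of $\mathcal A$ meets the preimage of $\partial M$, and none meets the interior of $T'$.
So none meets the interior of $\widehat V$, and $\widehat V$ covers a component $V$ of $X$ cut along $\mathcal A$.
The degree is one, as we see on $T'$.
Thus $V$ is irreducible, has torus boundary, and has fundamental group generated by $\delta$.
It is a solid torus in which the four annuli are longitudinal.
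If $\widetilde A_0$ and $\widetilde A_1$ cover different annuli, these annuli are parallel.
If they cover the same annulus, then $X=T\times[0,1]$.
Both possibilities have been excluded.
\end{proof}

Now push $\Sigma$ along the annuli until it touches $\partial M$.
Precisely, take a thin product neighborhood $\nu$ of $\mathcal A$ in the closed complementary regions, and replace the annuli $\Sigma\cap\nu$ by the rest of $\partial\nu$, rounding the corners which lie in the interior of $M$.
We keep the names $\lambda$ and $\Sigma$.
Then
\[
\Sigma=Q\cup E,
\]
where $E$ is a regular neighborhood of $d$ in $\partial M$, and $Q$ is a two-sided surface, usually non-compact, with $Q\cap\partial M=\partial Q=\partial E$.
No component of $Q$ is a disk, because $\partial M$ is incompressible.

Each component of the preimage of $E$ in $\widetilde M$ is a strip which separates the leaf containing it.
The components of the preimage of $Q$ are simply connected.
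By Lemma~\ref{Lem1}, different strips in one component of $\partial\widetilde M$ belong to different leaves.

Let $f\colon F\to M$ be a smooth map, transverse to $\partial M$, with $f^{-1}(\partial M)=\partial F$.
We say that $f$ is in \emph{good position} if
\begin{enumerate}
\item $f^{-1}(E)$ consists of exactly $\Delta(d,\partial F)$ intervals, each running transversely across an annulus of $E$;
\item $f$ is transverse to $Q$;
\item $f$ is transverse to $\lambda-\Sigma$ except at finitely many points.
\end{enumerate}
By (1), each curve of $\partial F$ crosses $E$ always in the same direction, so its lifts cross each lifted strip at most once.
An arc component of $f^{-1}(Q)$ is \emph{returning} if its image is homotopic in $Q$ into $\partial Q$, relative to its endpoints.
Equivalently, a lift of its image has both endpoints on the same lift of a component of $\partial Q$.

\begin{Lemma}\label{Lem2}
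Suppose that $F$ is not a disk, that $f$ is in good position, and that there is no returning arc.
Then $\Delta(d,\partial F)\le-2\chi(F)$.
\end{Lemma}

\begin{proof}
Put $N=\Delta(d,\partial F)$.
We may assume $N>0$.
Passing to the orientation double cover preserves the hypotheses and doubles both sides, so we may also assume that $F$ is oriented.

The set $f^{-1}(\Sigma)$ is an embedded 1-manifold containing $N$ intervals of $\partial F$.
Push these intervals slightly into the interior of $F$, and call the resulting 1-manifold $\Gamma$.
Join each pushed interval back to $\partial F$ by a short arc, which we call a \emph{stem}.
The stems are disjoint, and their interiors miss $\Gamma$.
Since $\mathcal A$ meets each leaf from one side only, all stems ending on a given component of $\Gamma$ arrive from the same side.

Lift $\Gamma$ and the stems to the universal cover $\widetilde F$, and lift $f$ to $\tilde f\colon\widetilde F\to\widetilde M$.
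Adding the set $C$ of ends to $\widetilde F$ gives a closed disk $\overline F$ with boundary $\partial\widetilde F\cup C$.
Every proper ray in $\widetilde F$ converges to a point of $C$.
In the next two claims, $\ell$ is any component of the preimage of $\Gamma$ on which a stem ends, and $L$ is the corresponding leaf of $\widetilde\lambda$.

\begin{Claim}\label{Cl1}
The curve $\ell$ is a properly embedded line.
It is joined to each component of $\partial\widetilde F$ by at most one stem.
\end{Claim}

\begin{proof}
Since $L$ is properly embedded, $\ell$ is a circle or a properly embedded line.
The lifts of $E$ contained in $L$ cut it into pieces whose dual graph is a tree.
The curve $\ell$ determines an edge path in this tree, with one edge for each of its stems.
If $\ell$ were a circle, this path would be closed and non-constant, so it would backtrack.
The part of $\ell$ between the two edges of a backtrack would be a lift of a returning arc.
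Hence $\ell$ is a line.

Two stems starting on the same component of $\partial\widetilde F$ correspond to different strips in one component of $\partial\widetilde M$.
These lie in different leaves by Lemma~\ref{Lem1}.
\end{proof}

\begin{Claim}\label{Cl2}
The two ends of $\ell$ converge to different points of $C$.
\end{Claim}

\begin{proof}
Suppose that both converge to $e$.
Then $\ell\cup\{e\}$ is a Jordan curve in $\overline F$, and $\ell$ bounds a closed connected region $D\subset\widetilde F$ which misses $\partial\widetilde F$.

Let $\eta$ be a non-trivial deck transformation.
A line invariant under $\eta$ has distinct endpoints, so $\eta\ell$ is disjoint from $\ell$.
A stem joins $\eta\ell$ to $\partial\widetilde F$ without meeting $\ell$, so $\eta\ell$ lies outside $D$.
In the same way, $\ell$ lies outside $\eta D$.
It follows that $D\cap\eta D=\emptyset$.
Thus $D$ projects injectively to $F$.

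Surround the finitely many points of tangency by small disjoint disks.
Choose points $x_i$ going to infinity along $\ell$ and avoiding the lifts of these disks.
After passing to a subsequence, their projections converge to a point $x\in F$.
Since $\ell$ projects homeomorphically onto a component of the embedded 1-manifold $\Gamma$, we have $x\notin\Gamma$.
So $f(x)\in\lambda-\Sigma$, and $f$ is transverse to $\lambda$ at $x$.

Take a short arc $\sigma$ through $x$ which is mapped into a chart as in (L2), transversely to the plaques and meeting each at most once.
Near $x$, the set $f^{-1}(\lambda)$ is a product family of arcs crossing $\sigma$.
Hence $\ell$ crosses infinitely many different lifts of $\sigma$ at interior points.
By (L2), it meets each of them only once, so each of them has an endpoint in $D$.
Then $D$ contains two different lifts of the same endpoint of $\sigma$, a contradiction.
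\end{proof}

To each stem in $\widetilde F$ we attach a ray: start on $\partial\widetilde F$, run along the stem, turn left, and follow the line forever.
Let $a$ be a component of $\partial\widetilde F$ which has stems, with the boundary orientation.
Denote its rays, in order, by $r_j$, $j\in\mathbb Z$.
Let $\ell_j$ be the line followed by $r_j$, and let $e_j\in C$ be the limit of $r_j$.
The rays $r_j$ are disjoint by Claim~\ref{Cl1}.
Let $\Omega_j$ be the region of $\widetilde F$ between $r_j$ and $r_{j+1}$.

\begin{Claim}\label{Cl3}
The sequence $(e_j)$ is strictly monotone along the arc $\partial\overline F-a$.
\end{Claim}

\begin{proof}
It is weakly monotone because the rays are disjoint.
If $e_j=e_{j+1}$, this is the only point of $C$ in the closure of $\Omega_j$.
But the half of $\ell_j$ which is not contained in $r_j$ lies in $\Omega_j$.
So both ends of $\ell_j$ would converge to $e_j$, contrary to Claim~\ref{Cl2}.
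\end{proof}

In particular $C$ is infinite, so $\chi(F)<0$.
Give $F$ a hyperbolic metric with geodesic boundary.
Then $\widetilde F$ is a convex subset of $\mathbb H^2$ with limit set $C$.
The stabilizer of $a$ translates along $a$ and shifts the sequence $(e_j)$.
By Claim~\ref{Cl3}, no $e_j$ is an endpoint of $a$.
Hence $e_j$ tends to the two endpoints of $a$ as $j\to\pm\infty$.

Let $a^+$ be the forward endpoint of $a$.
Assign to the $j$-th stem of $a$ the ideal triangle with vertices $a^+,e_j,e_{j+1}$.
These triangles lie in $\widetilde F$ and form a fan, so their interiors are disjoint.
Doing this for all $a$ gives an equivariant assignment of triangles to stems.

Let $a'\ne a$ be another component of $\partial\widetilde F$ with stems.
It lies in some $\Omega_j$.
A ray from $a'$ which follows neither $\ell_j$ nor $\ell_{j+1}$ misses $r_j\cup r_{j+1}$, and so stays in $\Omega_j$.
A ray from $a'$ which follows one of these lines converges to $e_j$ or $e_{j+1}$, because all stems arrive from the same side and all rays turn left.
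Thus every vertex of every triangle of $a'$ lies in the closed subarc of $\partial\overline F-a$ from $e_j$ to $e_{j+1}$.
The geodesic joining $e_j$ to $e_{j+1}$ therefore separates the interiors of the triangles of $a'$ from those of $a$.

So different stems have triangles with disjoint interiors.
The deck group acts freely on the stems, with $N$ orbits.
Hence $F$ contains $N$ disjoint embedded open ideal triangles, and comparing areas gives $\pi N\le-2\pi\chi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $f$ be the given map or embedding.
By a homotopy, or an isotopy in the embedded case, we arrange condition (1) and make $f$ transverse to a branched surface which carries $\lambda$ and agrees with $\Sigma$ near $\partial M$.
After $\lambda$ is squeezed close to this branched surface, $f$ is in good position.
By Lemma~\ref{Lem2}, it suffices to rule out returning arcs.

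A returning arc cannot cut off a disk from $F$.
Otherwise a lift of it would have both endpoints on one component $a$ of $\partial\widetilde F$, and $\tilde f(a)$ would cross a lift of $E$ twice.
On the other hand, the image of a returning arc is homotopic into $\partial M$.
So an arc-essential map has no returning arcs.

If $F$ is embedded and essential, a returning arc cuts off a disk from $Q$.
An outermost arc of $F\cap Q$ in this disk is again returning.
It cuts off a disk whose interior meets $F$ in finitely many circles.
Since $F$ is incompressible, the usual innermost-circle surgeries remove these circles from the disk without changing its boundary.
The result is a $\partial$-compressing disk for $F$, which is impossible.

For the last assertions, note that $\Delta(d,\partial F)=n\,\Delta(\beta,\delta)\,|\partial F|$, and that $-2\chi(F)/|\partial F|=2+(4g-4)/|\partial F|$ when $F$ is orientable.
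\end{proof}

The examples for Theorem~\ref{Thm2} come from Thurston's construction of pseudo-Anosov maps as products of multitwists \cite{Thurston}.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Put $m=nk$.
By Masur and Smillie \cite{MasurSmillie}, every list of non-zero integers at least $-1$ with sum $4g-4$, other than $(-1,1)$ and $(1,3)$, is the list of orders of the singularities of a quadratic differential in genus $g$.
Here squares of abelian differentials are allowed.
So there is a half-translation surface of genus $g$ with a marked point $x$ of cone angle $m\pi$, and with $4g-2-m$ further cone points, each of angle $3\pi$.

Triangulate it with all these points among the vertices, and perturb the edge vectors to be rational.
The horizontal and vertical directions then decompose into cylinders with rational moduli.
Hence there are affine multitwists $\tau_h$ and $\tau_v$ which fix pointwise the horizontal and the vertical separatrices at $x$, respectively.

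Parametrize the directions at $x$ by $\mathbb R/m\pi\mathbb Z$.
The actions of $\tau_h$ and $\tau_v$ lift to maps of $\mathbb R$ which commute with translation by $\pi$, and whose fixed sets are $\pi\mathbb Z$ and $\pi/2+\pi\mathbb Z$.
Replacing the twists by their inverses if necessary, we may assume that both move all other points in the positive direction.
Put $I=[-\pi/4,0]$.
For large $l$,
\[
\tau_v^l(I)\subset(\pi/4,\pi/2),\qquad
\tau_h^l\bigl((\pi/4,\pi/2)\bigr)\subset(3\pi/4,\pi).
\]
So $\psi=\tau_h^l\tau_v^l$ maps $I$ into the interior of $I+\pi$.
Its derivative is therefore hyperbolic, with an eigendirection $\theta\in I$, and $\psi(\theta+j\pi)=\theta+(j+1)\pi$ for all $j$.
Thus $\psi$ is pseudo-Anosov on the surface punctured at $x$, and $\psi^n$ permutes the $m$ prongs at $x$ in $n$ cycles of length $k$.

Let $M$ be the mapping torus of $\psi^n$, with the puncture opened to a boundary circle.
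It is hyperbolic, and its fiber is essential.
The suspension of an invariant lamination is essential \cite{GabaiOertel}.
Its complementary regions are ideal triangle bundles and one bundle $X$ of one-holed ideal $m$-gons, so it is very full.
The arcs from the hole to the $m$ sides sweep out $n$ degeneracy annuli, each meeting the boundary of the fiber $k$ times in the same direction.
There is one annulus for each component of $\partial X-\partial M$, so no two are parallel.
Since $\pi_1X=\pi_1\partial M$, Lemma~\ref{Lem1} shows that no larger family exists.
\end{proof}

\section{Applications}

It remains to prove Theorems~\ref{Thm3} and~\ref{Thm4}.
We keep the notation $\Sigma=Q\cup E$.

\subsection{Heegaard surfaces}

We follow Gabai's thin position argument \cite[Section 4]{GabaiIII}, which Rieck \cite{Rieck} adapted to Heegaard surfaces.
We give the details because $Q$ is not compact.

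\begin{proof}[Proof of Theorem~\ref{Thm3}]
Let $h\colon M(\gamma)\to[-1,1]$ be the sweepout.
The sets $h^{-1}(\pm1)$ are spines of the two handlebodies, and the other levels $H_t=h^{-1}(t)$ are parallel to $H$.
Assume that $K$ is not isotopic into $H$.

Consider the positions of $K$ which miss the spines and on which $h$ is Morse with distinct critical values.
On each interval between consecutive critical values, $|K\cap H_t|$ is constant.
Choose a position which minimizes first the largest of these numbers, say $b$, and then the number of intervals on which $b$ is attained.
Let $(t_0,t_1)$ be such an interval.
Then $K$ has a local minimum at height $t_0$ and a local maximum at height $t_1$.
For $t\in(t_0,t_1)$, the surface $H_t$ cuts $K$ into \emph{upper} and \emph{lower} arcs.

\begin{Claim}\label{Cl4}
For $t\in(t_0,t_1)$, the union of an upper arc and a lower arc cannot be isotoped into $H_t$ while the rest of $K$ stays fixed.
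\end{Claim}

\begin{proof}
Suppose that it can.
The union is not all of $K$, by assumption.
If the arcs share an endpoint, tilt the resulting level arc so that it becomes monotone.
Otherwise, perturb the former upper arc to a single maximum just below $t$, and the former lower arc to a single minimum just above $t$.
In both cases, all levels in $(t_0,t_1)$ now meet $K$ in fewer than $b$ points.
Outside this interval, no intersection points or critical points have been added.
This contradicts the choice of position.
\end{proof}

Take $u$ just above $t_0$ and $v$ just below $t_1$.
Identify $M$ with the exterior of a thin tube around $K$ which meets $H_t$ in $b$ meridian disks for every $t\in[u,v]$.
Put $F_t=H_t\cap M$, so that
\[
\Delta(d,\partial F_t)=bm,\qquad -2\chi(F_t)=4g-4+2b.
\]
We will show that $bm\le4g-4+2b$.
This is the bound asserted in the theorem, and since $b\ge2$ it implies $m\le2g$.
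Suppose, to the contrary, that $bm>4g-4+2b$.

A \emph{high disk} at level $t$ is a disk in $Q$ bounded by a transverse arc component of $F_t\cap Q$ and by an arc of $\partial Q$ whose interior lies above $H_t$.
The interior of the disk may meet $H_t$.
Extended radially through the tube, a high disk guides an isotopy of an upper arc into $H_t$.
\emph{Low disks} are defined symmetrically.

We isotope $\lambda$ so that the following hold.
\begin{itemize}
\item[(a)] Each $F_t$, $t\in[u,v]$, satisfies condition (1) of good position.
\item[(b)] There are a low disk at level $u$ and a high disk at level $v$.
\item[(c)] Each $F_t$, $t\in[u,v]$, has at most one tangency with $\lambda$, and this is a center or a saddle in the interior of $M$.
\end{itemize}
For (a) and (b), take the two small disks in $M$ which cut off the minimum below $F_u$ and the maximum above $F_v$.
Choose $\partial Q$ to cross the meridians coherently and to contain the arcs in which these disks meet $\partial M$.
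An ambient isotopy then carries half-disk neighborhoods of these arcs in $Q$ onto the two disks.

For (c), take a branched surface carrying $\lambda$ which agrees with $\Sigma$ near $\partial M$ and near the two disks.
Perturb it so that, over $[u,v]$, the critical points of $h$ on it are non-degenerate, lie off the branch locus, and have distinct heights.
Then squeeze $\lambda$ close to it, making the leaves vertical translates of the branched surface near each critical point.

Let $U^+$ and $U^-$ be the sets of levels in $[u,v]$ which have a high disk and a low disk, respectively.
Both are open.
They are also disjoint.
Indeed, a high disk and a low disk at one level cannot share their level arc, since $Q$ has no disk component.
So their boundaries are disjoint.
As both boundaries contain points of $\partial Q$, the disks themselves are disjoint, which contradicts Claim~\ref{Cl4}.

\begin{Claim}\label{Cl5}
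For each $t\in[u,v)$, the levels $s$ slightly above $t$ have a continuous family of high disks, or of low disks, whose level arcs converge to a compact path in $F_t\cap Q$ as $s\to t$.
The same holds below each $t\in(u,v]$.
\end{Claim}

\begin{proof}
If $F_t$ is transverse to $Q$, it is in good position.
Since $bm>-2\chi(F_t)$, Lemma~\ref{Lem2} provides a returning arc, which cuts off a disk from $Q$.
An outermost arc in that disk gives a high or low disk at level $t$, and this persists at all nearby levels.

Suppose that $F_t$ is tangent to $Q$ at a point.
Since $\Sigma$ is isolated, a small ball around this point meets $\lambda$ in a single disk.
Push $F_t$ slightly upward inside the ball.
The resulting surface $F'$ is in good position, so as before an outermost arc of $F'\cap Q$ cuts off a disk from $Q$.
On any given compact part of $Q$, the levels slightly above $t$ resolve $F_t\cap Q$ in the same way as $F'$ does.
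This gives the required family.
Pushing downward gives the family below $t$.
\end{proof}

By Claim~\ref{Cl5} and compactness, only finitely many levels lie outside $U^+\cup U^-$.
Since $u\in U^-$ and $v\in U^+$, there is a level $t\notin U^+\cup U^-$ for which the family below $t$ consists of low disks and the family above $t$ consists of high disks.
A disk of one family is disjoint from a disk of the other, since their boundaries lie at different heights and both meet $\partial Q$.

Because $t\notin U^+\cup U^-$, both limit paths pass through a tangency of $F_t$ with $Q$, which must be a saddle.
Regard $F_t\cap Q$ as a graph with this saddle as a vertex.
The levels above and below $t$ pair off its four half-edges in the two different ways.

If no edge at the saddle is a loop, the limit paths are $\epsilon_1\cup\epsilon_2$ and $\epsilon_2\cup\epsilon_3$, for three edges $\epsilon_i$ running from the saddle to $\partial Q$.
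The two limit disks meet along $\epsilon_2$.
Their union is a disk bounded by the level arc $\epsilon_1\cup\epsilon_3$ and by an arc of $\partial Q$ which follows an upper arc and an adjacent lower arc of $K$.
This contradicts Claim~\ref{Cl4}.

If one edge is a loop, it joins adjacent half-edges, because $Q$ is orientable.
Both limit paths use the other two edges, and exactly one of them also uses the loop.
The two limit disks then form an annulus between the loop and a component of $\partial Q$.
This component consists of one arc above $H_t$ and one below, so it runs once along $K$.
Hence $K$ is isotopic to the loop, which lies on $H_t$.
This contradicts our assumption and completes the proof.
\end{proof}

\begin{Proposition}\label{Prop}
For every even $g\ge2$, there are $M$, $d$ and $\gamma$ with $\Delta(d,\gamma)=2g-1$, and a Heegaard surface of genus $g$ in $M(\gamma)$ into which $K$ is not isotopic.
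\end{Proposition}

\begin{proof}
Write $g=2k$.
Consider the open book whose page has genus $k$ and connected boundary, and whose monodromy is the square of the boundary twist.
Two pages form a Heegaard surface $H$ of genus $g$.
The manifold is Seifert fibered over a surface of genus $k$, with one exceptional fiber, of order two.
Let $K$ be a regular fiber, $M$ its exterior, $\gamma$ its meridian, and $\delta$ the fiber slope.
Then $\Delta(\gamma,\delta)=1$, and in $H_1(M)=\mathbb Z^g\oplus\mathbb Z\gamma$ we have $\delta=\pm2\gamma$.

Let $\lambda$ be the vertical torus over a non-separating curve.
The base of its closed complementary region has genus $k-1$, three boundary circles and one cone point.
To draw arcs on this base, take a cell decomposition of a closed surface of genus $k-1$ with two vertices, $2k-1$ edges and one face.
Join the center of the face to its $4k-2$ corners; these arcs cut the surface into quadrilaterals.
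Remove small disks around the two vertices and around the center, the latter corresponding to $\partial M$.
Finally, double one arc and place the cone point between the two copies.
Over these arcs lie $4k-1$ degeneracy annuli.
No piece between them is a product of the kind defining parallel annuli, so they are pairwise non-parallel.
Thus $d=(2g-1)\delta$ is a degeneracy locus.

Suppose that $K$ lies on $H$, with surface framing $\beta=\delta+r\gamma$.
Filling along $\gamma+3\beta$ amounts to regluing the handlebodies by a power of a Dehn twist, so the result has Heegaard genus at most $g$.
If $r=0$, its first homology is $\mathbb Z^g\oplus\mathbb Z/5$ or $\mathbb Z^g\oplus\mathbb Z/7$, which needs $g+1$ generators.
If $r\ne0$, it is Seifert fibered over a surface of genus $k\ge1$ with two exceptional fibers, of orders $2$ and $|1+3r|$.
Such a manifold has Heegaard genus $2k+1$ by \cite[Theorem 1.1]{BoileauZieschang}.
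Either case is a contradiction.
\end{proof}

\subsection{Maps of closed surfaces}

\begin{proof}[Proof of Theorem~\ref{Thm4}]
Write $M(\gamma)=M\cup V$, where $V$ is the attached solid torus.
Let $\varphi\colon S\to M(\gamma)$ be a map in the given homotopy class, transverse to $\partial M$, and put $F=\varphi^{-1}(M)$.
This surface may be disconnected.
Choose $\varphi$ to minimize first the sum of $\max\{0,-\chi\}$ over the components of $F$, and then $|\partial F|$.
If $\partial F$ is empty, the image lies in $M$ or in $V$ and can be homotoped off $K$.
So assume that $\partial F\ne\emptyset$.

No component of $F$ is a disk.
Such a disk could be pushed into $V$, since $\partial M$ is incompressible and $\pi_2M=0$.
Moreover, $\varphi$ is arc-essential on each component of $F$.
Otherwise, pushing an offending arc into $V$ would cut the component along that arc.
This lowers the first complexity if the component has negative Euler characteristic.
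If the component is an annulus, it preserves the first complexity and lowers the second.
Hence Theorem~\ref{Thm1} applies to every component of $F$.

For a component $P$ of $\varphi^{-1}(V)$, the oriented boundary of $P$ represents $k_P\gamma$ in $H_1(\partial V)$, for some integer $k_P$.
Consequently $\Delta(d,\partial P)\ge m|k_P|$.
If $P$ is a disk, then $k_P\ne0$, since otherwise we could push $P$ into $M$ and lower the complexity.
So $\chi(P)\le|k_P|$ for all $P$.
With $b=\sum_P|k_P|$, we obtain
\[
mb\le\Delta(d,\partial F)\le-2\chi(F)=4g-4+2\sum_P\chi(P)\le4g-4+2b.
\]
Therefore $b\le(4g-4)/(m-2)$.

Finally, write $V=K\times D^2$.
The $D^2$-coordinate of $\varphi|_P$ has total degree $k_P$ on $\partial P$.
Since $P$ is connected, this coordinate is homotopic relative to $\partial P$ to a map with exactly $|k_P|$ zeros.
After these homotopies, the preimage of $K$ has $b$ points.
\end{proof}

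\end{document}
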